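# How small can many vacuum fields make the expansion rate of the Universe?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero-point fluctuations appear to accelerate the Universe about 120 orders of magnitude too strongly. In the stochastic model of Wang, Zhu and Unruh they instead make the scale factor oscillate, and the Hubble rate $H$ is the growth rate of a weak parametric resonance. Cree *et al.* estimated $H$ for $n$ fields and a cutoff $\Lambda$ by extrapolating a single-frequency Mathieu model. Here we determine the exponent of $H$ in the full stochastic model as $n\to\infty$. With $r=\Lambda\sqrt{n/6\pi}$, we prove that $\ln(\Lambda/H)=nI(r/n)+o(r)$ for cutoffs ranging from far below the Planck energy up to order $\sqrt n$ times it. The function $I$ is given by a variational principle in imaginary time. At fixed cutoff we solve this problem and find $H=\Lambda\,[(2e^3+o(1))\,r/(n\ln^2(n/r))]^r$. For $\Lambda\gg\sqrt n$ the function $I$ grows only logarithmically, so the suppression is not exponential in the cutoff.

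## I. Introduction

Quantum theory assigns a very large energy to empty space, and general relativity requires all energy to gravitate. The slow observed expansion of the Universe is hard to square with both statements [1].

Wang, Zhu and Unruh [2] suggested coupling gravity to the fluctuating vacuum stress tensor instead of its mean. They argued that the resulting Hubble rate is exponentially small in the cutoff. Cree *et al.* [3] corrected the supporting numerics and found that several fields are needed. Their simulations reach $H\approx10^{-6}$. Extrapolating a Mathieu model, they predicted $H\approx10^{-60}$ for $(n,\Lambda)=(28,40)$ and $(6000,1)$.

Later work added a large negative bare cosmological constant and proposed an exponential law with undetermined coefficients [4,5]. Lozano and Mazzitelli [6] used the lowest-order resonance formula, which gives zero once the resonant frequency lies outside the noise band. For the analogous localization problem, the next two orders are known [7,8]. The resonances that matter here have order about $r$, so no fixed order of perturbation theory reaches them.

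We prove matching upper and lower bounds on $\ln H$ for many fields. The physical picture is an old one: adiabatic invariance fails through complex turning points [9]. Averages over random turning points, treated as independent, have been used heuristically in localization theory; see [10] for a critical account and [11] for a recent semiclassical treatment of speckle. Our contribution is to identify the dominant vacuum fluctuation and to prove that it fixes the exponent, with no assumption of independence or random phases.

Sections II and III review the problem and the model. Section IV sets out the methods, and Sec. V states and proves the result. Section VI discusses its scope. Supporting derivations are in the appendices. We use Planck units.

## II. The Cosmological Constant Problem

Summing the zero-point energies of $n$ massless scalar fields up to a frequency $\Lambda$ gives an energy density of order $n\Lambda^4$. If the mean stress tensor is Lorentz invariant and sources a homogeneous metric, then $H^2$ has the same order. Observation gives $H^2\sim10^{-120}$. For $\Lambda\sim1$, a bare cosmological constant must then be tuned to about 120 digits.

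## III. Cosmological Dynamics in a Stochastic Vacuum

In [2,3], the local scale factor obeys

$$\ddot a+\Omega^2a=0,\qquad \Omega^2(t)=\frac{\Lambda^4}{6\pi}\sum_{l=1}^nX_l(\Lambda t)^2. \tag{1}$$

Here $X_l$ is the normalized time derivative of the $l$th field, sampled from the vacuum Wigner function. With a spherical cutoff and infinite volume, the $X_l$ are independent, centered, stationary Gaussian processes with covariance

$$K(s)=4\int_0^1\omega^3\cos\omega s\,d\omega. \tag{2}$$

They extend to entire functions of $z=x+iy$. We write $K_y=K(2iy)=\mathbb E|X_l(z)|^2$, so that $K_y\le e^{2|y|}$ and $K_y\sim e^{2y}/y$ as $y\to\infty$.

In the time $s=\Lambda t$, Eq. (1) becomes

$$a''+r^2Qa=0,\qquad Q=\frac{X\cdot X}{n},\qquad r=\Lambda\sqrt{\frac n{6\pi}}. \tag{3}$$

As in [3], $H$ is the mean logarithmic growth rate of the oscillation. If $M_T$ is the transfer matrix of (3) over a time $T$, then

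$$H=\Lambda\gamma,\qquad \gamma=\lim_{T\to\infty}T^{-1}\,\mathbb E\ln\|M_T\|. \tag{4}$$

### A. Timescales and rare fluctuations

For large $r$, the scale factor oscillates much faster than $Q$. Growth then comes from rare episodes in which the fields conspire to bring a zero of $Q$ close to the real axis. We describe such an episode as a change of covariance.

Let $\mathcal H$ be the real Hilbert space spanned by the values of $X_1$. Regard $k_z=X_1(z)$ as a vector in its complexification, with bilinear product $(k_z,k_{z'})=K(z-z')$. Let $B$ be a symmetric Hilbert–Schmidt operator on $\mathcal H$ with $1+B>0$, and let $\|B\|$ be its Hilbert–Schmidt norm. If each field is given the covariance $1+B$, the mean of $Q$ and the relative entropy per field are

$$Q_B(z)=1+(k_z,Bk_z),\qquad \mathcal S(B)=\tfrac12\operatorname{tr}[B-\ln(1+B)]. \tag{5}$$

Let $h\in(0,\infty]$ be the first zero of $\operatorname{Re}Q_B(iy)$. With $\kappa=r/n$, define

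$$\mathcal A(B)=\int_0^h\sqrt{\operatorname{Re}Q_B(iy)}\,dy,\qquad I(\kappa)=\inf_B\,[\mathcal S(B)+4\kappa\mathcal A(B)]. \tag{6}$$

The function $I$ is increasing and concave. The functional $\mathcal S$ is strictly convex. On any set where $\mathcal S$ is bounded, $\|B\|$ is bounded and $1+B$ is bounded away from zero, so $\mathcal S$ is Lipschitz near that set.

A useful trial operator is

$$B_y=-\frac{k_{iy}\otimes k_{iy}+k_{-iy}\otimes k_{-iy}}{K_y^2+1}.$$

Its nonzero eigenvalues are $(-1\pm K_y)/(K_y^2+1)$. We have $Q_{B_y}=1-P_y$, where

$$P_y(z)=\frac{K(z+iy)^2+K(z-iy)^2}{K_y^2+1}\ \propto\ \int_{-2}^2\cos\omega z\,\cosh\omega y\,d\nu(\omega) \tag{7}$$

and $\nu$ is the spectral measure of $K^2$. Thus $P_y(it)$ is positive, increases for $t>0$, and equals 1 at $t=y$. With $\sigma(y)^2=(K_y^2+1)/2$, the eigenvalues and the Cauchy–Schwarz inequality give

$$\|B_y\|=1/\sigma(y),\qquad |\operatorname{Re}Q_B(iy)-1|\le\|B\|\,\sigma(y). \tag{8}$$

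## IV. Analytical Methods

Fix $\delta>0$, assume $n^\delta\le r\le n/\delta$, and let $n$ be large. Constants $c,C>0$ are independent of $n$. We call an event *negligible* if its probability is $O(e^{-cn^2})$. Since $nI(\kappa)=O(n)$, polynomially many such events can be discarded.

### A. Adiabatic amplitudes from complex time

Let $Q$ be any entire function that is real on the real axis. Let $u=G(\cdot,z_0)$ solve (3) with $u(z_0)=0$ and $u'(z_0)=1$. The quantity $J(z_0)=\operatorname{Im}(\bar uu')$ is constant along the real axis.

Fix a real reference time $s_0$ and put $f(z_0)=u'(s_0)/u(s_0)$. Where $J>0$, this is a point of the upper half-plane, whose hyperbolic distance we denote by $d$. Changing $s_0$ acts on $f$ by the transfer matrix, which is an isometry. Writing $G(z,z')=u_1(z)u_2(z')-u_2(z)u_1(z')$ in terms of real fundamental solutions gives

$$2|J(z)|=|G(z,\bar z)|,\qquad \sinh\frac{d(f(z),f(z'))}2=\frac{|G(z,z')|}{2\sqrt{J(z)J(z')}}. \tag{9}$$

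In particular, the image of a path under $f$ has hyperbolic length $\int|dz|/J$.

**Lemma 1.** *Suppose that $0\le\operatorname{Re}Q\le M^2$ on $[x,x+ih]$ and that $A=\int_0^h\sqrt{\operatorname{Re}Q(x+iy)}\,dy\ge1/r$. Then $J(x+ih)\ge e^{2rA-2}/(rM)$.*

*Proof.* Along $z=x+ih-it$ we have $u_{tt}=r^2Qu$. Hence $|u|$ is convex, and $j=\operatorname{Re}(\bar uu_t)=|u|\,|u|_t\ge t$. Moreover,

$$j_t=|u_t|^2+r^2\operatorname{Re}Q\,|u|^2\ge2r\sqrt{\operatorname{Re}Q}\;j.$$

Integrate from $t=1/(rM)$ to $t=h$, where $j=J$. ∎

We call a point $m$ of the upper half-plane a *frame*. It defines a complex amplitude $\psi$ through $(a,a')=\operatorname{Re}[\psi\,(1,m)]/\sqrt{\operatorname{Im}m}$. Given frames at two times, the evolution between them is $\psi\mapsto\alpha\psi+\beta\bar\psi$. Here $|\alpha|=\cosh(d/2)$ and $|\beta|=\sinh(d/2)$, where $d$ is the distance between the final frame and the transported initial frame.

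With $b=\beta/\alpha$ and $\theta=2\arg\alpha$, the direction $\zeta=\psi/\bar\psi$ evolves by

$$\zeta\mapsto e^{i\theta}\frac{\zeta+b}{1+\bar b\zeta}. \tag{10}$$

This differs from $e^{i\theta}\zeta$ by at most $2|b|$.

### B. Reduction to independent blocks

A band-limited process is determined by its values on any interval, so independence has to be constructed. Set

$$\ell=2n^{20},\qquad \varepsilon=n^{-20},\qquad \eta=n^{-2},\qquad y_*=4\ln n.$$

Block $j$ is the interval $|s-j\ell|\le\ell/2$. Fix a real function $g\ne0$ whose Fourier transform is a Gevrey bump supported in $\frac12\le|\omega|\le1$, with $|g(x+iy)|\le Ce^{|y|-\sqrt{|x|}}$. Put $g_j(z)=g(z-j\ell)$.

For a finite combination $\lambda$ of point evaluations, Bessel's inequality gives $\sum_j|\lambda(g_j)|^2\le C\int|\hat g\hat\lambda|^2\le C\,\mathbb E|\lambda(X_1)|^2$. We can therefore write

$$X=Y+\varepsilon\sum_j\xi_jg_j,$$

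where the $\xi_j$ are independent standard Gaussian vectors in $\mathbb R^n$ and $Y$ is an independent Gaussian process. The construction is stationary under shifts by $\ell$.

Define $\tilde X=Y+\varepsilon\xi_jg_j$ on block $j$. Given $Y$, the blocks of $\tilde X$ are independent. Write $\tilde Q=\tilde X\cdot\tilde X/n$ and $Q^0=Y\cdot Y/n$, and let $\tilde\gamma$ be the exponent (4) for $\tilde Q$.

**Lemma 2** (proved in Appendix B). $|\gamma-\tilde\gamma|\le e^{-n^2}$.

By Gaussian tail bounds, outside a negligible event we have

$$|\xi_j|\le n,\qquad |Y|\le n^6\ \text{ for }|x-j\ell|\le\ell/2+2,\ |y|\le y_*+1, \tag{11}$$

and also $|X-Y|\le n^{-14}$ on this rectangle. Above the block, up to height $y_*$, the functions $Q$, $\tilde Q$ and $Q^0$ then differ by $O(n^{-9})$. By Cauchy's estimate, each varies by $O(n^{-3})$ over a distance $n^{-14}$.

Under the covariance $1+B$ with $\|B\|\le C$, Bernstein's inequality gives

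$$\mathbb P\big(|Q(z)-Q_B(z)|>tK_y\big)\le4e^{-cnt^2}\qquad(0<t\le1). \tag{12}$$

A union bound over a fine grid makes this uniform over polynomially many blocks, at the cost of a factor $n^C$.

For $x$ in the grid $n^{-14}\mathbb Z$, let $h(x)$ be the least $y\ge0$ with $\operatorname{Re}Q^0(x+iy)\le\eta$, capped at $y_*$. Set

$$A(x)=\int_0^{h(x)}\sqrt{\operatorname{Re}Q^0(x+iy)-\eta}\;dy.$$

At a block boundary $x$ we use the frame $f(x+ih(x))$ of $Q^0$, with reference time $x$, provided that $A(x)\ge1/r$ and $|Y|\le n^6$ on $[x,x+ih(x)]$. Otherwise we use the frame $i$. These frames depend only on $Y$. Let $\alpha_j,b_j,\theta_j,d_j$ describe the evolution under $\tilde Q$ across block $j$.

**Lemma 3** (proved in Appendix C). *If (11) holds, then*

$$d_j\le n^C\max_xe^{-2rA(x)}+e^{-n^9}, \tag{13}$$

*where $x$ runs over the grid points of the block. Furthermore,*

$$D:=\mathbb E\ln|\alpha_j|\le\exp[-nI(\kappa)+C\ln^5n].$$

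Let $c_1$ be one third of the standard deviation of $\int X_1g$, and fix a sufficiently small $c_0>0$. Call block $j$ *quiet* if $Y$ obeys the bound in (11) and, over the block,

$$|Q^0-1|\le c_0\ \ (|y|\le1),\qquad |Y|\le2\sqrt n\ \ (y=0),\qquad \Big|\int Yg_j\Big|\ge c_1\sqrt n. \tag{14}$$

**Lemma 4** (proved in Appendix C). *On a quiet block, uniformly for $|\xi_j|\le n$,*

$$\theta_j=\theta_j^0+v_j\cdot\xi_j+o(|v_j|),\qquad n^{-21}\le|v_j|\le n^{-19},$$

*where $\theta_j^0$ and $v_j$ depend only on $Y$. Outside a negligible event, at least half of any given $L=n^{46}$ consecutive blocks are quiet.*

### C. The dominant fluctuation

A lower bound must exclude cancellation between turning points. The next lemma provides an optimal fluctuation in which one turning point dominates. Put $\rho=(\ln n)^{-5}$.

**Lemma 5** (proved in Appendix A). *Suppose that $\kappa$ converges as $n\to\infty$. There is an operator $B$, either fixed or tending to zero in norm, such that $Q_B$ is even and*

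$$\mathcal S(B)+4\kappa\mathcal A(B)=I(\kappa)+o(\kappa),\qquad \mathcal S(B)+\|B\|^2\le C\kappa,\qquad \mathcal A(B)\ge c.$$

*Let $ih$ be the first zero of $Q_B$ on the positive imaginary axis. There is a grid point $w\in[c,1]$ with the following properties.*

1. *$Q_B(iy)<0$ for $h<y\le h+w$. On $0<x\le w$, $0\le y\le h+w$, the function $Q_B$ avoids $(-\infty,0]$, by a distance at least $c$ on the side $x=w$. On the top edge, $\operatorname{Im}Q_B>0$ and $Q_B$ is at distance at least $c$ from $[0,\infty)$.*
2. *For each $|x|\ge w$ there is a height $h_x$ with $\operatorname{Re}Q_B\ge\rho$ on $[x,x+ih_x]$ and $\int_0^{h_x}\sqrt{\operatorname{Re}Q_B(x+iy)}\,dy\ge\mathcal A(B)+\rho$. Also $h_{\pm w}\le h+w$.*
3. *All these heights are at most some $\bar h$ with $K_{\bar h}\le C\kappa^{-1/2}$.*

## V. New Results

**Theorem.** *Fix $\delta>0$. As $n\to\infty$, uniformly for $n^\delta\le r\le n/\delta$,*

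$$\ln(\Lambda/H)=nI(r/n)+o(r). \tag{15}$$

*The function $I$ defined in (6) satisfies*

$$I(\kappa)=\kappa\Big[\ln\frac1\kappa+2\ln\ln\frac1\kappa-3-\ln2+o(1)\Big]\qquad(\kappa\to0), \tag{16}$$

$$I(\kappa)=\tfrac12\ln\kappa+O(1)\qquad(\kappa\to\infty). \tag{17}$$

*In particular, at any fixed cutoff,*

$$\ln\frac1H=\Lambda\sqrt{\frac n{6\pi}}\left[\frac12\ln n+2\ln\ln n+\ln\frac{\sqrt{6\pi}}{8\Lambda}-3+o(1)\right]. \tag{18}$$

Equations (16) and (17) are derived in Appendix A, and (18) follows by substitution. By Lemma 2, it remains to show that $\ln\tilde\gamma=-nI(\kappa)+o(r)$.

### A. Upper bound on the expansion rate

Start with an independent, uniformly distributed direction $\zeta_0$. The average of $\ln|\alpha+\beta\bar\zeta|$ over the circle is $\ln|\alpha|$, so the mean growth rate of $\ln|\psi|$ is $\tilde\gamma$. Since $|b|^2\le2\ln|\alpha|$, the gain in block $j$ satisfies

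$$\ln|\alpha_j|+\ln|1+b_j\bar\zeta_j|\le2\ln|\alpha_j|+\operatorname{Re}(b_j\bar\zeta_j).$$

Given $Y$, the variables $(b_j,\theta_j)$ are independent of the incoming direction $\zeta_j$. Define

$$e_j=|\mathbb E[\zeta_j\mid Y]|,\qquad t_j=\mathbb E[\,|b_j|\mid Y],\qquad \chi_j=|\mathbb E[e^{i\theta_j}\mid Y]|.$$

The mean gain is at most $2D+\mathbb E\,t_je_j$. Equation (10) gives $e_{j+1}\le\chi_je_j+2t_j$, and so, for $j\ge L$,

$$e_j\le2\sum_{k=1}^Lt_{j-k}+\prod_{k=1}^L\chi_{j-k}.$$

By Lemma 4, $\chi_j\le1-n^{-43}$ on quiet blocks, and the product has expectation $O(e^{-cn^2})$. Also $\mathbb E\,t_jt_{j-k}\le\mathbb E|b_j|^2\le2D$. Hence

$$\ell\tilde\gamma\le(2+4L)D+O(e^{-cn^2}).$$

Lemma 3 now gives $\ln\tilde\gamma\le-nI(\kappa)+C\ln^5n$.

### B. Lower bound on the expansion rate

By passing to subsequences, we may assume that $\kappa$ converges. Take $B$ from Lemma 5, and abbreviate $\mathcal S=\mathcal S(B)$ and $\mathcal A=\mathcal A(B)$.

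*Probability of the fluctuation.* Let $\mathcal E$ be the following event, which is determined by $Y$. Blocks $\pm1$ are quiet, $Y$ obeys (11) on block 0, and $|Q^0-Q_B|\le2r^{-1/3}$ over all three blocks for $|y|\le\bar h+1$.

Give $X$ the covariance $1+B$. By (12) and property 3, the bound $|Q-Q_B|\le r^{-1/3}$ fails in this region with probability at most $n^Ce^{-cr^{1/3}}$. With probability tending to one, $X$ also satisfies (14), with room to spare, on blocks $\pm1$. Indeed, either $\|B\|\to0$, or $B$ is a fixed compact operator and distant translates of $k_z$ and $\int k_sg(s)\,ds$ tend weakly to zero.

By the relative entropy inequality, an event of probability $p$ under the modified law has vacuum probability at least $\exp[-(n\mathcal S+\ln2)/p]$. Since $n\mathcal S=O(r)$, discarding negligible events gives

$$\mathbb P(\mathcal E)\ge e^{-n\mathcal S-o(r)}. \tag{19}$$

*Size of the reflection.* Assume $\mathcal E$ and $|\xi_{-1}|,|\xi_0|,|\xi_1|\le n$. Property 2 gives $A(x)\ge\mathcal A+\rho/2$ for $|x|\ge w$ in the three blocks. By (13),

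$$|b_{\pm1}|\le n^Ce^{-2r\mathcal A-r\rho}. \tag{20}$$

For block 0 we use the Liouville–Green theorem [12, Ch. 6] in the following form. Suppose $u_{tt}=r^2Fu$ on a segment of length between $c$ and $C\ln n$. Suppose also that $F,F',F''$ are bounded and that $F$ stays at distance at least $c$ from $(-\infty,0]$. Then there are solutions $F^{-1/4}\exp(\pm r\int\sqrt F)$, with relative errors $O(r^{-1}\ln n)$ in them and their derivatives. Between the endpoints, therefore,

$$|G|\asymp r^{-1}\exp\Big(r\int\operatorname{Re}\sqrt F\Big). \tag{21}$$

Let $z_\pm=\pm w+i(h+w)$. By property 1, (21) applies on $[\bar z_\pm,z_\pm]$ with $F=\tilde Q$, and on $[z_-,z_+]$ with $F=-\tilde Q$. Cauchy's theorem for $\sqrt{Q_B}$ on the rectangle of property 1 gives

$$\int_0^{h+w}\operatorname{Re}\sqrt{Q_B(w+iy)}\,dy-\int_0^w\operatorname{Re}\sqrt{-Q_B(x+i(h+w))}\,dx=\mathcal A.$$

Using (9), the evenness of $Q_B$ and $\tilde Q-Q_B=O(r^{-1/3})$, we obtain

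$$d(f(z_-),f(z_+))=\exp[-2r\mathcal A+O(r^{2/3}\ln n)].$$

Join the ends of the block to $z_\pm$ by following the staircase of Appendix C up to $x=\pm w$ and then moving vertically. On these paths $J\ge n^{-C}e^{2r\mathcal A+r\rho}$. This follows from Lemma 1 along the staircase and down to height $h_{\pm w}$, and from (9) and (21) between $h_{\pm w}$ and $h+w$. The boundary frames therefore lie within $n^Ce^{-2r\mathcal A-r\rho}$ of $f(z_\pm)$, and

$$|b_0|=\exp[-2r\mathcal A+O(r^{2/3}\ln n)]. \tag{22}$$

Both $|b_0|$ and $|b_{\pm1}/b_0|$ are smaller than every power of $1/n$.

*From reflection to growth.* We use the unitary representation approach to Furstenberg's theorem; see [13,14]. For a map $T$ of the form (10), define $\pi(T)\phi=|(T^{-1})'|^{1/2}\,\phi\circ T^{-1}$ on $L^2$ of the circle with normalized measure. This representation is unitary, and $\langle1,\pi(T)1\rangle\ge1/\|T\|$, where $\|T\|=|\alpha|+|\beta|$.

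Let $T_k$ be the map across blocks $3k-1,3k,3k+1$. Let $\mathbb E'$ denote expectation given $Y$ and all the $\xi_{3k}$, and put $\Delta_k=1-\|\mathbb E'\pi(T_k)\|$. Conditional independence gives $\mathbb E'\|T_N\cdots T_1\|^{-1}\le\prod_k(1-\Delta_k)$. By Jensen's inequality,

$$3\ell\tilde\gamma\ge\mathbb E\Delta_0. \tag{23}$$

For a unit vector $\phi$, put $\Phi=\int T_0(\zeta)|\phi|^2=\int\zeta\,|\pi(T_0)\phi|^2$. This is a 2-Lipschitz function of the unit vector $\pi(T_0)\phi$. Its conditional variance is therefore at most $4(1-\|\mathbb E'\pi(T_0)\phi\|^2)$, and so

$$\Delta_0\ge\tfrac18\inf_\phi\operatorname{Var}'\Phi.$$

On the event considered above, expanding (10) gives

$$\Phi=e^{i(\theta_1+\theta_0)}R(e^{i\theta_{-1}})+O(n^{-200}|b_0|),$$

where $R$ is a polynomial of degree at most two with $R(0)=b_0$. Its coefficients do not depend on $\xi_{\pm1}$.

By Lemma 4, there are three arcs, separated by at least $n^{-21}$, each containing $e^{i\theta_{-1}}$ with probability at least $c$. On at least one of them, $|R|\ge cn^{-42}|b_0|$ throughout. Otherwise Lagrange interpolation at one point of each arc would give $|R(0)|<|b_0|$. The independent phase $\theta_1$ is spread out in the same way. Hence $\operatorname{Var}'\Phi\ge cn^{-126}|b_0|^2$, uniformly in $\phi$.

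Combining this with (19), (22) and (23) yields

$$\ln\tilde\gamma\ge-n\mathcal S-4r\mathcal A-o(r)=-nI(\kappa)-o(r).$$

This completes the proof. ∎

### C. Comparison with the Mathieu model

The estimate in [3] multiplies the growth rate of a Mathieu instability band by its width. The band has order about $r$, and the modulation depth is of order $n^{-1/2}$. With the usual small-amplitude band formulas, each factor scales as $(C/\sqrt n)^r$, which gives $\ln(1/H)\approx r\ln n$. At fixed cutoff this is twice the leading term of (18). The reason is that the dominant fluctuation has relative size $\sqrt{r/n}$, much larger than the root-mean-square value.

The exponential law proposed in [2] would correspond to a linear function $I$. In fact $I(\kappa)/\kappa$ decreases from $\infty$ to $0$. The crossover is at $\kappa\sim1$, that is, at $\Lambda\sim\sqrt{6\pi n}$.

The trial operators also bound the leading exponent $nI$ at the two benchmarks of [3].

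- For $(n,\Lambda)=(28,40)$, we have $r\approx48.75$. Taking $y=0.3$ gives $K_y\approx1.1227$, $\mathcal S\approx0.930$ and $\mathcal A\le y\sqrt{Q_{B_y}(0)}<0.075$. Hence $nI<41$, whereas $H=10^{-60}$ requires $\ln(\Lambda/H)\approx142$.
- For $(6000,1)$, we have $r\approx17.84$. Taking $y=1.9$ gives $K_y\approx12.24$ and $\mathcal S<0.0034$. Since $P_y(it)\ge e^{-2(y-t)}$ for $t\le y$, we also have $\mathcal A<1.6$. Hence $nI<135$, a bound close to the required 138.

The leading exponent thus points to a discrepancy of more than forty orders of magnitude at the first benchmark. This is an indication and not a proof at $n=28$, because we have not made the remainder in (15) explicit.

## VI. Discussion and Conclusion

The theorem concerns the model of [2,3] and inherits its physical assumptions:

1. The stress tensor is sampled from the flat-space vacuum with a sharp cutoff.
2. The scale factor obeys (1), also through $a=0$, and its growth rate is identified with the Hubble rate.
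3. All fields are free, massless scalars.

Within this model, the mechanism works as a way of making $H$ small. At any fixed cutoff and large $n$, the rate is positive and is smaller than $e^{-C\sqrt n}$ for every $C$. Equation (18) gives its exponent to three orders.

Adding fields and raising the cutoff are not interchangeable. By (17), the gain from raising the cutoff beyond order $\sqrt n$ is only logarithmic in the exponent. Explicit remainders at finite $n$, fermionic fields and the back-reaction of the metric on the vacuum are outside the present analysis.

## Appendix A: The Variational Problem

### 1. Small $\kappa$

As $y\to\infty$, we have $\sigma(y)\sim e^{2y}/(\sqrt2\,y)$, and $P_y(z+iy)\to e^{-2iz}$ locally uniformly. By (8), $P_y(i(y-t))\le\sigma(y-t)/\sigma(y)\le Ce^{-t}$ for $0\le t\le y$. Since

$$\int_0^\infty\big(1-\sqrt{1-e^{-2t}}\big)\,dt=1-\ln2,$$

dominated convergence gives $\mathcal A(B_y)=y-1+\ln2+o(1)$.

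It follows that $I(\kappa)\to0$. Near-minimizers therefore have $\|B\|\to0$ and $\mathcal S(B)\sim\|B\|^2/4$. For such a $B$, define $y$ by $\sigma(y)=1/\|B\|$. Then (8) gives

$$\mathcal A(B)\ge\int_0^y\sqrt{1-\sigma(t)/\sigma(y)}\,dt=y-1+\ln2+o(1).$$

Thus $B_y$ is asymptotically optimal among operators of the same norm.

Put $\tau=y^2e^{-4y}/(2\kappa)$. We must minimize $(1+o(1))\tau+4y-4+4\ln2$. Comparison with $\tau=1$ shows that $4y\sim\ln(1/\kappa)$ near the minimum. There,

$$4y=\ln\frac1\kappa+2\ln\ln\frac1\kappa-5\ln2-\ln\tau+o(1).$$

The minimum of $\tau-\ln\tau$ is 1, attained at $\tau=1$. This proves (16).

### 2. Large $\kappa$

For small $y$, we have $\mathcal S(B_y)=\ln(1/y)+O(1)$ and $\mathcal A(B_y)\le y\sqrt{Q_{B_y}(0)}=O(y^2)$. The choice $y=\kappa^{-1/2}$ gives the upper bound in (17).

The real and imaginary parts of $X_1(iy)$ are independent, with variances $(K_y\pm1)/2$. Applying the relative entropy inequality to $-t\operatorname{Re}X_1(iy)^2$ gives

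$$t\operatorname{Re}Q_B(iy)\ge\tfrac12\ln[1+2t-t^2(K_y^2-1)]-\mathcal S(B).$$

Take $t=e^{2\mathcal S(B)+2}$. For $y\le c/\sqrt t$ the bracket is at least $t$, so $\operatorname{Re}Q_B(iy)\ge1/t$. Hence $\mathcal A(B)\ge ce^{-2\mathcal S(B)}$, and minimizing over $\mathcal S$ gives the lower bound.

### 3. Proof of Lemma 5 when $\kappa\to0$

Take $B=B_h$, where $h$ is the large solution of $\tau=1$, and take $w=1$. The bounds on $\mathcal S$, $\|B\|$ and $\mathcal A$ follow from Sec. A.1, as does property 3 with $\bar h=h+1$.

By (7), $\operatorname{Im}Q_B>0$ for $0<x\le1$ and $y>0$, because $|\omega x|<\pi$. For $|y-h|\le1$, the distance bounds in property 1 follow from $Q_B(z+ih)\to1-e^{-2iz}$. For $0\le y\le h-1$, they follow from $|P_h(x+iy)|\le P_h(iy)\le\frac12$.

For property 2, note that $\nu$ has a bounded density and that $\nu([2-t,2])\ge ct^2$ for $t\le1$. For $0\le y\le h$, the probability measure proportional to $\cosh\omega y\cosh\omega h\,d\nu$ therefore has density at most $Ch^2$. For $|x|\ge1$, the set of $\omega\in[-2,2]$ with $1-\cos\omega x\le t$ has length $O(\sqrt t)$. The mean of $1-\cos\omega x$ under this measure is thus at least $\rho'=ch^{-4}$, and

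$$\operatorname{Re}Q_B(x+iy)\ge Q_B(iy)+\rho'P_h(iy)\ge\rho'.$$

Taking square roots and integrating over $[0,h]$ gives at least $\mathcal A+\frac12\rho'\int_0^hP_h(iy)\,dy\ge\mathcal A+c\rho'$. Since $h=O(\ln n)$, we may take $h_x=h$.

### 4. Proof of Lemma 5 when $\kappa\to\kappa_0>0$

We use a minimizer for $I(\kappa_0)$, which suffices because $I$ is continuous.

*Existence and symmetry.* A minimizing sequence has a weakly convergent subsequence, along which $Q_B$ converges locally uniformly. Both $\mathcal S$ and $\mathcal A$ are lower semicontinuous under this convergence, so a minimizer $B$ exists. Averaging $B$ with its time reverse preserves $\operatorname{Re}Q_B(iy)$. By strict convexity of $\mathcal S$, every minimizer therefore has even $Q_B$. Since $B$ is compact, the Riemann–Lebesgue lemma gives $Q_B\to1$ as $|x|\to\infty$, uniformly for bounded $y$.

*The height $h$ is finite.* Otherwise $y\mapsto Q_B(iy)$ is a function of exponential type in $L^{1/2}(\mathbb R)$. Such a function is bounded on the real line by the Plancherel–Pólya theorem [15]. Then $Q_B$ is bounded on both axes, and the Phragmén–Lindelöf principle gives $Q_B\equiv1$. This contradicts $\mathcal A<\infty$.

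*The zero is simple.* Replacing $B$ by $B/(1-t)$ changes $\mathcal S$ by $O(t)$ and replaces $Q_B$ by $(Q_B-t)/(1-t)$. At a multiple zero, $\int_0^hQ_B(iy)^{-1/2}dy=\infty$. By Fatou's lemma, the decrease in $\mathcal A$ divided by $t$ would then diverge as $t\downarrow0$, contradicting minimality.

*Property 1.* Put $F(y)=Q_B(iy)$, so that $F'(h)<0$. Then $Q_B(x+iy)=F(y)-ixF'(y)+O(x^2)$. This gives property 1 for all small $w$. It also gives $\operatorname{Re}Q_B<0$ on the top edge, which forces $h_{\pm w}<h+w$.

*Properties 2 and 3.* For $x\ne0$, the translate $Q_B(x+\cdot)$ is not even, since otherwise $Q_B$ would be periodic and hence equal to 1. The translated operator is therefore not a minimizer. It has the same entropy as $B$, so its action exceeds $\mathcal A(B)$. Hence property 2 holds at $x$ with some finite height and some positive margin in place of $\rho$. The same height works in a neighborhood of $x$, and the height $\mathcal A(B)+1$ works for all large $|x|$. Compactness gives bounded heights and a fixed margin, which exceeds $\rho$ for large $n$. ∎

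## Appendix B: Stability of the Growth Rate

Let $W$ be $X$ or $\tilde X$. On an interval of length $T$ made of whole blocks, let $Z(pW)$ count the zeros of the Dirichlet solution of $u''+p^2|W|^2u/n=0$, excluding the initial one. Let $N_W(p)$ be the mean density of zeros. The Prüfer phase equation gives $\pi Z\le2p\,(T\int|W|^2/n)^{1/2}$. Together with Sturm's separation theorem, this yields

$$(\mathbb EZ^2)^{1/2}\le CpT,\qquad N_W(p)\le Cp,\qquad |N_W(p)-\mathbb EZ/T|\le1/T. \tag{B1}$$

We use the Thouless formula [16],

$$\gamma_W=\int_0^\infty\ln|1-r^2/p^2|\,dN_W(p). \tag{B2}$$

Its usual proof applies here. The entries of $M_T$ are entire functions of $r^2$ of order $1/2$, whose zero-counting functions differ from $Z$ by at most two. Hadamard factorization gives (B2) for nonreal $r^2$. Both sides are subharmonic in $r^2$, so they agree everywhere.

We claim that, for $|p'/p-1|\le T^{-6}$,

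$$|N_W(p)-N_V(p')|\le C(1+p)/T. \tag{B3}$$

This holds for $V=W$ and any $T$, and for $\{V,W\}=\{X,\tilde X\}$ when $T\le e^{n^8}$.

To prove it, let $W^\circ$ be the step function obtained by sampling $W$ with spacing $T^{-7}$. Outside an event of probability $O(T^{-2})$, we have throughout the interval

$$|W'|\le T^{1/2},\qquad |W^\circ|\ge T^{-1/2},\qquad |V-W|\le T^{-7}.$$

The first is a Gaussian tail bound within each block. The second fails with probability at most $T^8(CT^{-1/2})^n$. The third follows from $\mathbb E\sup|X-\tilde X|\le Te^{-n^9}$.

By Sturm comparison, $Z(pW)$ and $Z(p'V)$ then lie between $Z((1-t)pW^\circ)$ and $Z((1+t)pW^\circ)$, with $t=CT^{-6}$. Now $W^\circ$ is a centered Gaussian vector of dimension at most $nT^8$. The laws of $(1\pm t)W^\circ$ are therefore at Hellinger distance $O(t\sqrt{nT^8})=O(1/T)$. By the second-moment bound in (B1), which also holds for $W^\circ$, the two bounding counts have means differing by $O(p)$. The exceptional event also contributes $O(p)$. This proves (B3).

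Taking $V=W$ gives $|N_W(p)-N_W(r)|\le Cr|p/r-1|^{1/6}$ for $|p/r-1|\le\ell^{-6}$. We may therefore integrate (B2) by parts:

$$\gamma_W=\mathrm{p.v.}\!\int_0^\infty\frac{2r^2N_W(p)}{p\,(r^2-p^2)}\,dp.$$

Take $T$ comparable to $e^{n^8}$. The regions $p<1/T$ and $|p/r-1|<1/T$ contribute $O(rT^{-1/6})$ for either process. By (B3), the remaining integrals differ by $O(rT^{-1}\ln T)$. This proves Lemma 2. ∎

## Appendix C: Estimates for a Single Block

### 1. The staircase

Assume (11). On the vertical segment defining a boundary frame, Gronwall's inequality bounds the solution and its derivative by $e^{n^7}$, and Lemma 1 gives $J\ge n^{-8}$. Every boundary frame is therefore within distance $n^8$ of $i$. Hence $d_j\le n^C$, which proves (13) if some $A(x)<1/r$.

Otherwise, consider the staircase that has height $h(x)$ over $[x,x+n^{-14}]$, with vertical risers at the grid points. Over each step, $\operatorname{Re}\tilde Q\ge\operatorname{Re}Q^0(x+iy)-\eta$ at every height $y\le y_*$. Lemma 1 then gives $1/J\le n^C\max_xe^{-2rA(x)}$ along the whole staircase, whose length is at most $n^C$. By (9), this bounds the distance between the frames of $\tilde Q$ at its two ends.

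At the block boundaries, $|\tilde Q-Q^0|\le e^{-n^{10}/2}$. By Gronwall's inequality, passing to the frames of $Q^0$ adds at most $e^{-n^9}$. This proves (13).

### 2. The average over the vacuum

By stationarity of $X$, take the grid point to be $x=0$. Let $q=\lceil\ln^2n\rceil$, and project each field onto the span of its first $q$ Taylor coefficients at 0. Let $\Sigma$ be the $q\times q$ sample covariance of the $n$ fields in an orthonormal basis of this span. Put $B=\Sigma-1$ on the span and $B=0$ on its complement.

For $|z|\le y_*+1$, the discarded part of $k_z$ has norm at most $\sum_{k\ge q}|z|^k/k!\le n^{-100}$. Outside a negligible event, therefore, $|Q^0-Q_B|\le2\eta$ on $[0,iy_*]$. We claim that then

$$\mathcal S(B)+4\kappa A(0)\ge I(\kappa)-Cn^{-1}\ln n. \tag{C1}$$

We may assume $\mathcal S(B)\le I(\kappa)\le C$. There are three cases.

- If $h(0)<y_*$, set $y=h(0)$ and $t=3\eta$.
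- If $h(0)=y_*$ and $\operatorname{Re}Q_B(iy)\le2$ for some $y\in[y_*/2,y_*]$, use that $y$ and set $t=2$.
- Otherwise $A(0)\ge2\ln n$, and (C1) follows from (16) and the concavity of $I$.

In the first two cases, put $B'=B+tB_y$. Then $\|B'-B\|=O(n^{-2})$, so $\mathcal S(B')\le\mathcal S(B)+Cn^{-2}$. On the imaginary axis $\operatorname{Re}Q_{B'}\le\operatorname{Re}Q_B$, and $\operatorname{Re}Q_{B'}(iy)\le0$. Hence $\mathcal A(B')\le A(0)+y_*\sqrt{3\eta}$, and inserting $B'$ in (6) proves (C1).

The Wishart density of $\Sigma$ is $(\det\Sigma)^{-(q+1)/2}e^{-n\mathcal S}/\mathcal Z(n)$, where

$$\mathcal Z(t)=(2e/t)^{tq/2}\,\pi^{q(q-1)/4}\prod_{k=0}^{q-1}\Gamma\Big(\frac{t-k}2\Big).$$

Stirling's formula gives $\ln\mathcal Z(t)=O(q^2\ln n)$ for $q\le t\le n$. Thus $\mathbb Ee^{(n-q)\mathcal S}=\mathcal Z(q)/\mathcal Z(n)\le e^{C\ln^5n}$. Multiplying (C1) by $n-q$ and exponentiating gives

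$$\mathbb Ee^{-4rA(0)}\le\exp[-nI(\kappa)+C\ln^5n].$$

Finally, $\ln|\alpha_j|\le d_j^2/8$, so we may square (13) and sum over the grid. Negligible events are handled by Cauchy–Schwarz and the bound $\ln|\alpha_j|\le n^8+\int(1+r^2\tilde Q)$, which always holds. This proves Lemma 3. ∎

### 3. The random phase

On a quiet block, $h(x)\ge1$ and $A(x)\ge\frac12$. Take the solution in the proof of Lemma 1, for $Q^0$, and put $\varrho=(u_t-ru)/(u_t+ru)$. Then $|\varrho|\le1$, because $j\ge0$, and

$$\varrho_t=-2r\varrho+\tfrac r2(Q^0-1)(1-\varrho)^2.$$

Integrating over the last unit of height gives $|\varrho|\le c_0+e^{-2r}$ on the real axis. Every frame supplied by the staircase is therefore $ir(1+O(c_0))$. By Sec. C.1, the transported initial frame stays within distance $o(1)$ of these frames. The corresponding complex solution $u$ for $Q^0$, normalized by $\operatorname{Im}(\bar uu')=1$, thus satisfies $r|u|^2=1+O(c_0)$ throughout the block.

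Write $(a,a')=\operatorname{Re}[\psi\,(u,u')]$ and $U=r^2(\tilde Q-Q^0)$. Variation of constants gives

$$\psi'=\tfrac i2U\,(|u|^2\psi+\bar u^2\bar\psi),\qquad U=\frac{r^2}n\big(2\varepsilon g_j\,\xi_j\cdot Y+\varepsilon^2g_j^2|\xi_j|^2\big).$$

For $|\xi_j|\le n$, we have $\int|U||u|^2\le C\varepsilon r\sqrt n$. The first iterate therefore gives

$$\theta_j=\theta_j^0+v_j\cdot\xi_j+O(\varepsilon^2r^2n),\qquad v_j=\frac{2\varepsilon r^2}n\int Yg_j|u|^2.$$

For small $c_0$, (14) gives $|v_j|\asymp\varepsilon r/\sqrt n$. The remainder is then $o(|v_j|)$, which proves the first part of Lemma 4.

For the second part, the bound in (11) fails only on a negligible event. Let $\mathcal G$ be the set of paths for which, on all $L$ blocks and for $|y|\le1$,

$$|Q^0-1|\le c_0/2,\qquad |Y|\le\tfrac32\sqrt{nK_y},\qquad \Big|\int Yg_j\Big|\ge2c_1\sqrt n.$$

Bernstein's inequality gives $\mathbb P(\mathcal G)\ge\frac12$.

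Suppose that adding a Cameron–Martin function $\varphi$ of $Y$ to a path in $\mathcal G$ violates (14) on $L/2$ blocks. Then $\sup_{|y|\le1}|\varphi|\ge c\sqrt n$ over each of them. The covariance of $Y$ is dominated by that of $X$, whose spectral density is bounded and supported in $[-1,1]$. Hence $\varphi$ is band-limited, and the mean-value inequality and Plancherel's theorem give

$$cnL\le C\int_{|y|\le2}|\varphi|^2\,dx\,dy\le C\|\varphi\|_{L^2(\mathbb R)}^2\le C\|\varphi\|_{\rm CM}^2.$$

Borell's inequality [17] states that the points at Cameron–Martin distance more than $t$ from a set of probability at least $\frac12$ have total probability at most $e^{-t^2/2}$. The event in question therefore has probability at most $e^{-cnL}$, which is negligible. ∎
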